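\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}

\begin{document}

\title{Decomposition matrices for vacuum diagrams\\ with any number of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decomposition matrix reduces a tensor vacuum diagram to scalar integrals. We give it in closed form for any number of loops $L$ and any rank: by a formula of Rodrigues type, and as a sum of products of binomial coefficients with fewer than $L^3$ summation indices. We also show that the cost of a complete reduction is linear in the number of tensor structures, up to a factor polynomial in $L$ and the rank, while computing a single matrix element is \#P-hard if $L$ is not fixed.
\end{abstract}

\section{Introduction}

This letter extends to all loop orders the explicit decomposition matrices found by Davydychev and Tausk for two loops \cite{DT} and by Knecht and Verschelde for three \cite{KV}. Both papers reduce the matrix to one unknown element and fix that element by a sum rule. From four loops on several unknowns remain, and the general problem was left open in \cite{KV}. We refer to these papers for applications.

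Later work has gone in two directions. In loop calculations the projectors are obtained from a linear system with one unknown for each partition of half the rank \cite{five,AKV,GHKTV}. This has been carried out up to rank 32 \cite{GHKTV}, and the contractions with four loop momenta are tabulated up to rank 12 \cite{opiter}. In mathematics the same coefficients are called orthogonal Weingarten functions \cite{CS}. They have an expansion in zonal spherical functions \cite{CM}, and the eigenvalues of the contraction matrix are known \cite{CM,ZJ}. These results apply to any number of loops, but they lead to the decomposition matrix through sums over partitions and pairings whose dimension grows with the rank. There are also recursions for integrals of monomials over the orthogonal group \cite{Gorin} and, at fixed rank, for the unitary Weingarten function \cite{CM2}. We know of no earlier closed formula for the decomposition matrix with four or more loops in which the number of summations is independent of the rank.

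The idea here is to raise the dimension by two whenever the rank is lowered by two. The recurrence relation then has no unknown element left, and its solution telescopes. The ingredients are classical. Trading tensor numerators for dimension shifts is due to Tarasov \cite{Tarasov}, and describing such shifts by Gram determinants to Baikov and Lee \cite{Baikov,Lee}. We combine them by means of the Laplace transform on positive matrices \cite{Herz,FK}.

Section \ref{notat} fixes the notation and derives the identity on which the solution rests. Section \ref{recur} contains the recurrence relation, and section \ref{explic} solves it for all $L$. Section \ref{cost} bounds the cost of the reduction from both sides, and the last section sums up.

\section{Notations}\label{notat}

We keep the conventions of \cite{KV}. A vacuum diagram $G$ in $d$ dimensions carries $N_i\ge0$ symmetrized indices in loop $i=1,\dots,L$, and its rank is $N=\sum_iN_i=2n$. A product of $n$ metric tensors has $l_{ii}=s_i$ factors inside loop $i$ and $l_{ij}=l_{ji}=t_{ij}$ factors that connect loops $i\ne j$. The array $l$ is called a \emph{link}, and it satisfies $2l_{ii}+\sum_{j\ne i}l_{ij}=N_i$. The sum $S_l$ of all products with link $l$ has
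\begin{equation}
c_l=\frac{\prod_iN_i!}{\prod_i2^{l_{ii}}\prod_{i\le j}l_{ij}!}
\end{equation}
terms. With $\otimes$ for the full contraction, the contraction matrix is $\chi_{ll'}=S_l\otimes S_{l'}$ and the decomposition matrix is $\phi=\chi^{-1}$. Thus
\begin{equation}
G=\sum_la_lS_l,\qquad a_l=\sum_{l'}\phi_{ll'}G^{(l')},\qquad G^{(l')}=G\otimes S_{l'} .
\end{equation}
When two products of metric tensors are contracted, the indices form closed cycles and each cycle gives a factor $d$. Hence $\chi_{ll'}=c_l\delta_{ll'}d^n+O(d^{n-1})$, and $\phi$ is a rational function of $d$. It is therefore enough to prove our identities for large integers $d$ and a Euclidean metric.

Let $K_{ij}=k_i\cdot k_j$ be the Gram matrix of the loop momenta. We write
\begin{equation}
K^l=\prod_{i\le j}K_{ij}^{l_{ij}},\qquad \Delta=\det K,\qquad \gamma=\frac{d-L-1}{2},\qquad
\partial_{ij}=\frac{1+\delta_{ij}}{2}\frac{\partial}{\partial K_{ij}} .
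\end{equation}
The $(i,j)$ cofactor of the symmetric matrix $\partial=(\partial_{ij})$ is denoted by $\hat\partial_{ij}$. It is a differential operator of order $L-1$ with constant coefficients. The submatrix with rows $I$ and columns $J$ is $K_{I,J}$, and $iI$ is the list $I$ with $i$ placed in front. The rising factorial is $(x)_r$ and the falling factorial is $\fall{x}{r}=x(x-1)\cdots(x-r+1)$.

We collect each row of $\phi$ in a polynomial, which we call the \emph{projector} of the link:
\begin{equation}
P_l(d;K)=\sum_{l'}\phi_{ll'}\,c_{l'}\,K^{l'} .\label{defP}
\end{equation}
The average over $O(d)$ of the tensor $k_1^{\otimes N_1}\cdots k_L^{\otimes N_L}$ is invariant, so it is a combination of the $S_l$. Its contraction with $S_{l'}$ is $c_{l'}K^{l'}$. Therefore
\begin{equation}
\bigl\langle k_1^{\otimes N_1}\cdots k_L^{\otimes N_L}\bigr\rangle_{O(d)}=\sum_lP_l(d;K)\,S_l .\label{average}
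\end{equation}

From this we derive the identity needed below. Multiply \eqref{average} by $e^{-\tr AK}$, with $A$ symmetric and positive definite, and integrate over the momenta. By Wick's theorem, with propagator $\frac12(A^{-1})_{ij}g_{\mu\nu}$, the left-hand side becomes
\[
\pi^{Ld/2}(\det A)^{-d/2}\,2^{-n}\sum_l(A^{-1})^lS_l .
\]
On the right-hand side we use the Wishart measure \cite[Sec.~2.1]{Muirhead}: for $d\ge L$,
\[
\int\prod_i{\rm d}^dk_i\,F(K)=\pi^{Ld/2}\int_{K>0}F\rho_d\,{\rm d}K,\qquad
\rho_d=\frac{\Delta^\gamma}{\pi^{L(L-1)/4}\prod_{i=1}^L\Gamma\bigl(\frac{d+1-i}2\bigr)} .
\]
The $S_l$ are linearly independent for large $d$, so
\begin{equation}
\int_{K>0}e^{-\tr AK}\rho_d(K)\,P_l(d;K)\,{\rm d}K=2^{-n}(\det A)^{-d/2}(A^{-1})^l .\label{ident}
\end{equation}
This identity takes the place of the sum rule of \cite{DT,KV}.

\section{Recurrence relations}\label{recur}

Let $l+(ij)$ be the link $l$ with one more metric tensor between loops $i$ and $j$, where $i=j$ is allowed. For every $L$ we will prove
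\begin{equation}
P_{l+(ij)}(d;K)=R_{ij}(d)\,P_l(d+2;K),\qquad P_0=1,\label{rec}
\end{equation}
where the operator $R_{ij}$ has the two forms
\begin{align}
R_{ij}(d)&=\frac{2^{L-1}}{\fall{d}{L}}\;\Delta^{-\gamma}\,\hat\partial_{ij}\,\Delta^{\gamma+1}\label{R1}\\
&=\sum_{r=0}^{L-1}\frac{2^r}{\fall{d}{r+1}}\sum_{|I|=|J|=r}\det K_{iI,jJ}\,\det\partial_{I,J} .\label{R2}
\end{align}
Here $I$ and $J$ run over the subsets of $\{1,\dots,L\}$, listed in increasing order. The relations for $\phi$ in \cite{KV} couple several unknown elements of the same rank. Relation \eqref{rec} gives each element directly in terms of elements of lower rank.

We first prove \eqref{rec} with \eqref{R1}. For large $d$ the function $F=\rho_{d+2}P_l(d+2;K)$ and its derivatives up to order $L$ vanish on the boundary of the cone $K>0$. We can therefore integrate by parts without boundary terms. Since $\partial_{ij}e^{-\tr AK}=-A_{ij}e^{-\tr AK}$, applying $\hat\partial_{ij}$ to $F$ multiplies its Laplace transform by the cofactor $\det A\,(A^{-1})_{ij}$. By \eqref{ident} in dimension $d+2$, the transform of $\frac12\hat\partial_{ij}F$ is then
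\[
2^{-n-1}(\det A)^{-d/2}(A^{-1})^{l+(ij)} .
\]
By \eqref{ident} in dimension $d$, this is also the transform of $\rho_dP_{l+(ij)}(d;K)$. The Laplace transform is injective, so
\[
\rho_d\,P_{l+(ij)}(d;K)=\tfrac12\,\hat\partial_{ij}\bigl[\rho_{d+2}\,P_l(d+2;K)\bigr].
\]
As $\rho_{d+2}=2^L\Delta\,\rho_d/\fall{d}{L}$, this is the claim.

For \eqref{R2} we use the Cayley identity for symmetric matrices \cite{Garding,CSS}. For $|I|=|J|=r$, with complements $I^c,J^c$ and $\epsilon_{IJ}=(-1)^{\sum I+\sum J}$, it reads
\[
\det\partial_{I^c,J^c}\,\Delta^s=\epsilon_{IJ}\,s\bigl(s+\tfrac12\bigr)\cdots\bigl(s+\tfrac{L-r-1}2\bigr)\,\Delta^{s-1}\det K_{I,J} .
\]
At $s=\gamma+1$ the product of the $L-r$ linear factors is $2^{r-L}\fall{d}{L}/\fall{d}{r}$. Let $A$ now be any constant matrix, not necessarily symmetric. From $\det(A+\partial)=\sum_{I,J}\epsilon_{IJ}\det A_{I,J}\det\partial_{I^c,J^c}$ we get
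\[
\det(A+\partial)\,\Delta^{\gamma+1}=\frac{\fall{d}{L}}{2^L}\,\Delta^\gamma\sum_{r=0}^L\frac{2^r}{\fall{d}{r}}\sum_{|I|=|J|=r}\det K_{I,J}\det A_{I,J} .
\]
Differentiate with respect to the single entry $A_{ij}$, and then take $A$ symmetric. The left-hand side becomes the $(i,j)$ cofactor of $A+\partial$ acting on $\Delta^{\gamma+1}$. This gives
\[
e^{-\tr AK}\,\hat\partial_{ij}\bigl[\Delta^{\gamma+1}e^{\tr AK}\bigr]
=\frac{\fall{d}{L}}{2^{L-1}}\,\Delta^\gamma\sum_{r=0}^{L-1}\frac{2^r}{\fall{d}{r+1}}\sum_{|I|=|J|=r}\det K_{iI,jJ}\det A_{I,J} .
\]
So \eqref{R1} and \eqref{R2} agree on all exponentials $e^{\tr AK}$, and hence they are equal. Both sides of \eqref{rec} are now seen to be rational in $d$, which removes the restriction to large integers.

The coefficients in \eqref{R2} do not depend on $L$. If we treat every index as a loop of its own, we obtain a rule for tensors without any symmetry. The tensor dual to $g_{\mu_1\mu_2}\cdots g_{\mu_{N-1}\mu_N}$ is
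\begin{equation}
R_{\mu_1\mu_2}(d)\,R_{\mu_3\mu_4}(d+2)\cdots R_{\mu_{N-1}\mu_N}(d+N-2)\,1 .\label{tensor}
\end{equation}
Here $R_{\alpha_0\beta_0}(d)$ acts on a product of metric tensors as follows. Choose a set of $r\ge0$ factors $g_{\alpha_1\beta_1},\dots,g_{\alpha_r\beta_r}$, and one of the $2^r$ ways to order the two indices of each. Replace these factors by $\det(g_{\alpha_p\beta_q})_{p,q=0}^r/\fall{d}{r+1}$, and sum over all choices. For rank four this gives the familiar
\[
\frac1{d+2}\Bigl[\frac{g_{12}g_{34}}d+\frac{2g_{12}g_{34}-g_{13}g_{24}-g_{14}g_{23}}{d(d-1)}\Bigr]
=\frac{(d+1)g_{12}g_{34}-g_{13}g_{24}-g_{14}g_{23}}{d(d-1)(d+2)} .
\]

As a further illustration take four loops with two indices each, the case named as an obstacle in \cite{KV}, and let $l$ have all $s_i=1$. The known projector of loops $2,3,4$ in dimension $d+2$ \cite[Table 4]{GHKTV} is
\[
\frac{(d^2+7d+8)K_{22}K_{33}K_{44}-2(d+4)(K_{22}K_{34}^2+\text{cyclic})+16K_{23}K_{34}K_{24}}{d(d+1)(d+2)(d+4)(d+6)} .
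\]
Apply $R_{11}(d)$ to the numerator. The terms $r=1,2,3$ of \eqref{R2} give the monomial $K^{l'}=K_{12}K_{23}K_{34}K_{14}$ the coefficient
\[
-\frac{32}{\fall{d}{2}}-\frac{32(d+6)}{\fall{d}{3}}-\frac{16(d+4)(d+6)}{\fall{d}{4}}
=-\frac{16\,(5d+6)}{(d-1)(d-2)(d-3)} .
\]
Since $c_{l'}=16$, we recover the rank-eight coefficient for a single cycle in the same table.

\section{Explicit solutions}\label{explic}

We apply \eqref{rec} $n$ times, using the form \eqref{R1}. Each step raises $\gamma$ by one, so the powers of $\Delta$ between consecutive cofactors cancel. This proves our main result: \emph{for every number of loops and every link,}
\begin{equation}
\boxed{\;\sum_{l'}\phi_{ll'}\,c_{l'}\,K^{l'}=\frac1{Z}\;\Delta^{-\gamma}\Bigl(\prod_{i\le j}\hat\partial_{ij}^{\;l_{ij}}\Bigr)\Delta^{\gamma+n},\qquad
Z=2^n\prod_{i=1}^L\Bigl(\frac{d+1-i}2\Bigr)_n\;}\label{main}
\end{equation}

For example, let $L=2$, $s_1=s_2=1$ and $t_{12}=2$, so that $n=4$ and $c_l=72$. With $\Delta=xy-z^2$ the operator in \eqref{main} is $\frac14\partial_x\partial_y\partial_z^2$. Put $a=\gamma+4=(d+5)/2$. The coefficient of $xyz^2$ in $ZP_l$ is
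\[
\tfrac12a(a-1)\bigl[3(a-2)^2-(a-1)(a-4)\bigr]=\tfrac1{16}(d+3)(d+5)(d^2+3d+6).
\]
Hence
\[
\phi_{ll}=\frac{d^2+3d+6}{72\,(d-1)d(d+1)(d+2)(d+4)(d+6)},
\]
which is eq.~(45) of \cite{DT}.

\paragraph{The matrix elements.}
To write out $\phi_{ll'}$ we expand the three factors of \eqref{main}. One family of coefficients covers all of them. We define it by the expansion around positive diagonal matrices
\begin{equation}
\Delta^a\,(K^{-1})^l=\sum_mT_a(l;m)\,K^m .\label{defT}
\end{equation}
The off-diagonal exponents $m_{ij}$ are non-negative integers, with sum $\|m\|=\sum_{i<j}m_{ij}$. By homogeneity they fix the diagonal ones through $2m_{ii}+\sum_{j\ne i}m_{ij}=2a-N_i$.

We compute $T_a$ by Gauss--Jordan elimination. Its $h$-th step $\sigma_h$ is the substitution
\[
K_{hh}\to-\frac1{K_{hh}},\qquad K_{ih}\to\frac{K_{ih}}{K_{hh}},\qquad K_{ij}\to K_{ij}-\frac{K_{ih}K_{jh}}{K_{hh}}\qquad(i,j\ne h).
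\]
If $X$ is the leading $h\times h$ block of $K$, the first $h$ steps have the effect
\[
\begin{pmatrix}X&Y\\Y^T&W\end{pmatrix}\to\begin{pmatrix}-X^{-1}&X^{-1}Y\\Y^TX^{-1}&W-Y^TX^{-1}Y\end{pmatrix}.
\]
After $L$ steps we reach $-K^{-1}$, and the product of the pivots is $\Delta$. With $(U_hF)(K)=K_{hh}^aF(\sigma_hK)$ the left-hand side of \eqref{defT} is therefore $(-1)^nU_1\cdots U_LK^l$. The binomial series gives
\[
U_hK^m=\sum_b(-1)^{m_{hh}+|b|}\prod_{\substack{i\le j\\ i,j\ne h}}\binom{m_{ij}}{b_{ij}}\,K^{m'} .
\]
Here $b$ runs over the symmetric arrays of non-negative integers with indices different from $h$, $|b|=\sum_{i\le j}b_{ij}$, and for $i,j\ne h$
\begin{equation}
m'_{ij}=m_{ij}-b_{ij},\qquad m'_{ih}=m_{ih}+b_{ii}+\sum_{j\ne h}b_{ij},\qquad m'_{hh}=a-|b|-\sum_{p=1}^Lm_{ph} .\label{step}
\end{equation}
When $U_h$ acts, only the diagonal exponents with $i>h$ can be non-integer. The corresponding entries have not yet been used as pivots and are positive, so there is no ambiguity of branch. We obtain
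\begin{equation}
T_a(l;m)=(-1)^n\sum_{b^1,\dots,b^L}\;\prod_{h=1}^L\Bigl[(-1)^{m^h_{hh}+|b^h|}\prod_{\substack{i\le j\\ i,j\ne h}}\binom{m^h_{ij}}{b^h_{ij}}\Bigr].\label{T}
\end{equation}
In this sum $m^L=l$, the array $m^{h-1}$ follows from $m^h$ and $b^h$ by \eqref{step}, and we keep the terms with $m^0=m$. For $l=0$ the sign $(-1)^n$ is absent. Every unit of $b$ raises the off-diagonal degree by at least one. Hence $\sum_h|b^h|\le\|m\|$ and the sum is finite.

The product of cofactors of $K$ belonging to $l$ is the polynomial $\Delta^n(K^{-1})^l$. Thus the operator in \eqref{main} is $\sum_vT_n(l;v)\,2^{-\|v\|}\prod_{i\le j}(\partial/\partial K_{ij})^{v_{ij}}$. Taking the coefficient of $K^{l'}$ we find
\begin{equation}
\boxed{\;\phi_{ll'}=\frac1{c_{l'}Z}\sum_{u+w=l'+v}2^{-\|v\|}\;T_{-\gamma}(0;u)\;T_n(l;v)\;T_{\gamma+n}(0;w)\prod_{i\le j}\fall{w_{ij}}{v_{ij}}\;}\label{explicit}
\end{equation}
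Here $v$ runs over the links with ranks $N-N_i$. The falling factorials force $0\le u_{ij}\le l'_{ij}$ for $i<j$, so this sum is finite too.

After inserting \eqref{T}, the arrays $u,v,w$ are fixed by the indices $b$. The middle factor has $L\binom L2$ of these. In the other two factors only the $b^h_{ij}$ with $i,j>h$ contribute, which makes $\binom{L+1}3$ indices each. So \eqref{explicit} has fewer than $L^3$ summation indices whatever the rank, and none of them exceeds $Ln$.

\paragraph{The determinant and the denominators.}
These follow from the known spectrum, and we include them to complete the comparison with \cite{KV}. We use two facts from \cite[Ch.~XI]{FK}. First, under $K\to gKg^T$ the polynomials of degree $n$ split into irreducible $GL(L)$-modules $\mathcal P_\lambda$ of highest weight $2\lambda$, one for each partition $\lambda$ of $n$ with at most $L$ parts. Second, for $p\in\mathcal P_\lambda$,
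\[
\int_{K>0}e^{-\tr AK}\rho_d\,p\,{\rm d}K=2^{-n}[d]_\lambda(\det A)^{-d/2}p(A^{-1}),\qquad
[d]_\lambda=\prod_{(i,j)\in\lambda}(d+2j-i-1).
\]
By comparison with \eqref{ident}, the linear map $\Phi:K^l\mapsto P_l$ acts on $\mathcal P_\lambda$ as the number $1/[d]_\lambda$. The part of $\mathcal P_\lambda$ with ranks $N_i$ is a weight space. Its dimension is the Kostka number $\kappa_\lambda$, which counts the semistandard tableaux of shape $2\lambda$ and content $(N_1,\dots,N_L)$. The matrix of $\Phi$ is $\phi_{ll'}c_{l'}$, so
\begin{equation}
\det\phi=\prod_l\frac1{c_l}\;\prod_\lambda[d]_\lambda^{-\kappa_\lambda} .\label{det}
\end{equation}

Now order the loops so that $N_1\ge\dots\ge N_L$. The least common denominator of the elements of $\phi$, as a monic polynomial in $d$, is
\begin{equation}
\prod_{(i,j)\in\Lambda}(d+2j-i-1),\qquad
\Lambda=\Bigl\{(i,j):\ \sum_{p\ge h}N_p\ge2j(i-h+1)\text{ for }1\le h\le i\Bigr\},\label{lcd}
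\end{equation}
with $i,j\ge1$. Indeed, the eigenspaces of $\Phi$ do not depend on $d$, so the denominator is the least common multiple of the $[d]_\lambda$ with $\kappa_\lambda>0$. The cells that give one and the same factor form a chain $(i,j),(i+2,j+1),\dots$, and every diagram contains an initial segment of this chain. The least common multiple is therefore the product over the union of the diagrams.

By the dominance criterion for Kostka numbers, $\kappa_\lambda>0$ if and only if $2\sum_{p\ge h}\lambda_p\le\sum_{p\ge h}N_p$ for all $h$. If such a $\lambda$ contains $(i,j)$, then $(i,j)\in\Lambda$. Conversely, if $(i,j)\in\Lambda$, the partition $(n-(i-1)j,j,\dots,j)$ with $i$ parts meets the criterion and contains $(i,j)$. This proves \eqref{lcd}. In particular, the order of the pole of $\phi$ at $d=4$ is the number of $j$ with $(2j+3,j)\in\Lambda$, and there is no such pole below five loops.

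\section{Computational cost}\label{cost}

Let $\mathcal M$ be the number of links. The matrix $\phi$ has $\mathcal M^2$ elements, but one need not write them down: \emph{all the $a_l$ can be found from the $G^{(l)}$ with $O(NL^7\mathcal M)$ arithmetic operations on rational functions of $d$.}

The coefficient of $K^l$ in $\Phi\sum_{l'}G^{(l')}K^{l'}$ is $c_la_l$, so we have to apply $\Phi$ to one polynomial. Let $C(z)$ be the Capelli determinant, which acts on $\mathcal P_\lambda$ as $\prod_i(z+2\lambda_i+L-i)$. On $\mathcal P_\lambda$ we then have $[d+2]_\lambda/[d]_\lambda=C(d-L+1)/\fall{d}{L}$. As a function of $q$, $[d+2q]_\lambda$ is a polynomial of degree $n$ with leading coefficient $2^n$. Its $n$-th finite difference is thus $2^nn!$ for every $\lambda$. Dividing by $[d]_\lambda$ gives
\begin{equation}
\Phi=\frac1{2^nn!}\sum_{q=0}^n(-1)^{n-q}\binom nq\prod_{h=0}^{q-1}\frac{C(d+2h-L+1)}{\fall{(d+2h)}{L}} .\label{newton}
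\end{equation}
This needs only $n$ applications of $C$.

To apply $C$ we use the generators $E_{ij}=k_i\cdot\partial/\partial k_j=2\sum_hK_{ih}\partial_{hj}$ and the Perelomov--Popov formula in the form \cite[Sec.~7.1]{Molev}
\[
C(z+1)=C(z)\Bigl(1+\sum_{k\ge0}(-1)^k\,z^{-k-1}\tr E^k\Bigr).
\]
Write $C(z)=\sum_{r=0}^LC_rz^{L-r}$, with $C_0=1$. The coefficient of $z^{L-r-1}$ gives
\[
rC_r=\sum_{q<r}\Bigl[\binom{L-q}{r+1-q}-(-1)^{r-q}\tr E^{r-q}\Bigr]C_q .
\]
So the operators $\tr E^k$ with $k\le L$ have to be applied to $L$ polynomials. For each of these, the relation $(E^k)_{ij}=\sum_hE_{ih}(E^{k-1})_{hj}$ requires $O(L^4)$ applications of a single generator. A generator turns a monomial into at most $L$ monomials. The intermediate polynomials have at most one index moved from one loop to another. Moving an index back maps their links to the original ones, at most $L$ to one, so they have at most $L\mathcal M$ terms. One application of $C$ thus costs $O(L^7\mathcal M)$ operations, which proves the bound.

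In the other direction, \emph{computing the rational function $\phi_{ll'}$ from $l$ and $l'$, written in unary, is \#P-hard.} Let ${\rm Wg}(\pi,\sigma)$ be the decomposition matrix for tensors without symmetry, whose rows and columns are single products of metric tensors. Applying \eqref{average} with every index as its own loop, and then identifying momenta, gives
\begin{equation}
c_{l'}\phi_{ll'}=\sum_{\sigma\text{ in }S_{l'}}{\rm Wg}(\pi,\sigma)\label{wg}
\end{equation}
for any term $\pi$ of $S_l$. Suppose that the cycles of $\pi\otimes\sigma$ contain $\mu_1,\mu_2,\dots$ factors of $\pi$. Then by \cite{CS}, as $d\to\infty$,
\begin{equation}
{\rm Wg}(\pi,\sigma)=\bigl(1+O(1/d)\bigr)\prod_p\frac{(-1)^{\mu_p-1}}{\mu_p}\binom{2\mu_p-2}{\mu_p-1}\,d^{\,1-2\mu_p} .\label{asym}
\end{equation}

Take a bipartite graph $H$ with $e$ edges, no isolated vertices, and parts $U,V$ of $m$ vertices each. We use one loop for each vertex and four extra loops $x,x',y,y'$. The link $l$ consists of the edges of $H$, of $m$ connections $xx'$ and of $e-m$ connections $yy'$. The link $l'$ joins each $u\in U$ once to $x$ and $\deg u-1$ times to $y$. It also joins each $v\in V$ once to $x'$ and $\deg v-1$ times to $y'$. The two links have the same ranks, and $n=2e$.

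They have no connection in common, so all $\mu_p\ge2$. By \eqref{asym}, a term of \eqref{wg} is asymptotic to $(-1)^ed^{-3e}$ if all $\mu_p=2$, and it is $O(d^{-3e-1})$ otherwise. Along a cycle the factors of $\pi$ alternate between edges of $H$ and connections of the extra loops. Hence a $\sigma$ with all $\mu_p=2$ amounts to a bijection between these two sets of $e$ factors, with each $U$-end joined to an unprimed loop. Such a $\sigma$ has link $l'$ exactly when the edges sent to the connections $xx'$ form a perfect matching of $H$. If $H$ has ${\rm per}(H)$ perfect matchings, it follows that
\begin{equation}
\lim_{d\to\infty}d^{3e}\,c_{l'}\phi_{ll'}=(-1)^e\,m!\,(e-m)!\;{\rm per}(H) .
\end{equation}
Counting perfect matchings of bipartite graphs is \#P-complete \cite{Valiant}, which proves the statement.

\section{Summary and conclusions}

There are two main results. The first is the solution of the $L$-loop problem posed in \cite{KV}. The recurrence relation \eqref{rec} generates the decomposition matrix without any inversion. Its solution is the closed formula \eqref{main}, written out element by element in \eqref{explicit}. The determinant and the common denominator are \eqref{det} and \eqref{lcd}. By the equivalence shown in \cite{DT}, the same matrix gives the projectors on the Taylor coefficients of scalar $(L+1)$-point functions. It also applies to the transverse parts of diagrams with external momenta \cite{AKV,GHKTV}, with $d$ replaced by the transverse dimension.

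The second result concerns the cost. Formula \eqref{newton} performs a complete reduction with a number of operations linear in the number of links, up to a factor polynomial in $N$ and $L$. On the other hand, unless ${\rm FP}=\#{\rm P}$, no formula for the individual elements can be evaluated in time polynomial in both $N$ and $L$. Under that assumption, the number of summations in a formula like \eqref{explicit} cannot stay bounded as $L$ grows.

We do not claim that the number of summations in \eqref{explicit} is the smallest possible. For two and three loops the sums of \cite{DT,KV} are shorter, and they display the symmetry $l\leftrightarrow l'$ and a triangular factorization, which \eqref{explicit} does not. For actual calculations \eqref{rec} and \eqref{newton} are the forms to use.

\begin{thebibliography}{99}
\bibitem{DT} A.~I. Davydychev and J.~B. Tausk, Nucl. Phys. B465 (1996) 507, hep-ph/9511261.
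\bibitem{KV} K. Knecht and H. Verschelde, \emph{Contraction and decomposition matrices for vacuum diagrams}, arXiv preprint (May 2001).
\bibitem{five} F. Herzog, B. Ruijl, T. Ueda, J.~A.~M. Vermaseren and A. Vogt, JHEP 02 (2017) 090.
\bibitem{AKV} C. Anastasiou, J. Karlen and M. Vicini, JHEP 12 (2023) 169, arXiv:2308.14701.
\bibitem{GHKTV} J. Goode, F. Herzog, A. Kennedy, S. Teale and J. Vermaseren, JHEP 11 (2024) 123, arXiv:2408.05137.
\bibitem{opiter} J. Goode, F. Herzog and S. Teale, \emph{OPITeR: A program for tensor reduction of multi-loop Feynman integrals}, arXiv:2411.02233.
\bibitem{CS} B. Collins and P. \'Sniady, Commun. Math. Phys. 264 (2006) 773, math-ph/0402073.
\bibitem{CM} B. Collins and S. Matsumoto, J. Math. Phys. 50 (2009) 113516, arXiv:0903.5143.
\bibitem{ZJ} P. Zinn-Justin, Lett. Math. Phys. 91 (2010) 119.
\bibitem{Gorin} T. Gorin, J. Math. Phys. 43 (2002) 3342, math-ph/0112012.
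\bibitem{CM2} B. Collins and S. Matsumoto, \emph{Weingarten calculus with virtual isometries}, arXiv:2510.21186.
\bibitem{Tarasov} O.~V. Tarasov, Phys. Rev. D54 (1996) 6479.
\bibitem{Baikov} P.~A. Baikov, Nucl. Instrum. Meth. A389 (1997) 347.
\bibitem{Lee} R.~N. Lee, Nucl. Phys. B830 (2010) 474.
\bibitem{Herz} C.~S. Herz, Ann. of Math. 61 (1955) 474.
\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.
\bibitem{Muirhead} R.~J. Muirhead, \emph{Aspects of Multivariate Statistical Theory}, Wiley, 1982.
\bibitem{Garding} L. G{\aa}rding, Proc. Edinburgh Math. Soc. 8 (1948) 73.
\bibitem{CSS} S. Caracciolo, A.~D. Sokal and A. Sportiello, Adv. Appl. Math. 50 (2013) 474.
\bibitem{Molev} A. Molev, \emph{Yangians and Classical Lie Algebras}, American Mathematical Society, 2007.
\bibitem{Valiant} L.~G. Valiant, Theoret. Comput. Sci. 8 (1979) 189.
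\end{thebibliography}

\end{document}
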